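\documentclass[paper=a4]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathbb H}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qe}{\overline}
\newcommand{\eps}{\epsilon}

\title{Factorization of Motion Polynomials by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Hegedüs, Schicho and Schröcker showed that a generic motion
  polynomial of degree $n$ is a product of linear rotation polynomials
  in exactly $n!$ ways, and that these products fit together to a
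  linkage whose graph is a hypercube. We derive these results from one
  linear congruence, which we solve by counting dimensions. The proof
  needs no non-commutative division algorithm, no dual quaternion zeros
  or inverses, and no induction on the degree.
\end{abstract}

\section{Introduction}

A Bennett linkage moves because a quadratic polynomial over the dual
quaternions splits into linear factors in two ways. Hegedüs, Schicho
and Schröcker \cite{HSS} found this explanation and extended it to all
degrees. They proved that a generic motion polynomial $P$ of degree $n$
is a product of linear rotation polynomials \cite[Theorem~3]{HSS}, that
there are $n!$ factorizations \cite[Theorem~8]{HSS}, and that the
corresponding open chains form one linkage with $2^n$ links
\cite[Theorem~11]{HSS}. Here we give a simpler proof of these three
statements.

The original proof builds on work of Niven \cite{N} and of Gordon and
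Motzkin \cite{GM} on zeros of polynomials over skew fields. One divides
$P$ by a quadratic factor of $P\qe{P}$, shows that the remainder has an
invertible leading coefficient, turns its zero into a right factor of
$P$, and applies induction to the quotient. For the linkage, a further
argument shows that the product of the first few extracted factors does
not depend on the order of extraction. The shortest versions of the
inductive step that we know are due to Li, Scharler and Schröcker
\cite[Section~3]{LSS} and to Siegele, Pfurner and Schröcker
\cite[Section~3.1]{SPS}; both follow this plan. A geometric construction
of a linear factor is given in \cite{LSchS}. Right factors of higher
degree with prescribed norm are obtained in \cite[Corollary~1]{LSSS} by
iterating the original step.

We go in the opposite direction and find the right factors of all
degrees directly from $P$. For a monic real divisor $F$ of $P\qe{P}$ we
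consider the congruence
\[
  Z\qe{P}\equiv 0 \pmod F,
\]
which is linear in the unknown polynomial $Z$. A dimension count shows
that its solutions are the left multiples of one monic polynomial $V_F$.
The linear factors are then quotients of these polynomials
(Section~\ref{sec:open}), and the hypercube is just the set of monic
real divisors of $P\qe{P}$ (Section~\ref{sec:closed}). As $V_F$ is
defined without reference to an order, no independence of order has to
be proved. A change in one line also covers prismatic joints
(Section~\ref{sec:prismatic}).

Two ideas are borrowed. For quadratic $F$, the conjugate of our
congruence is mentioned at the end of \cite[Section~3]{LSS}, as a stable
way to compute a factor whose existence is already known. The strategy
of finding a small solution of a linear congruence by counting, and then
identifying its norm by its size, is familiar from the proofs of the two
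and four squares theorems by Thue's lemma; see \cite{Pollack}. Our
contribution is the resulting proof for motion polynomials.

\section{Preliminaries}

We fix the notation and list the elementary facts that will be used.
For the kinematic background see \cite{HSS,Selig}.

Let $\HS$ be the quaternions, $\D=\R+\eps\R$ with $\eps^2=0$ the dual
numbers, and $\D\HS=\HS+\eps\HS$ the dual quaternions. In the ring
$\D\HS[t]$, both $t$ and $\eps$ are central. An element $A=a+\eps b$ has
a \emph{primal part} $a$ and a \emph{dual part} $b$ in $\HS[t]$, each of
which has four components in $\R[t]$. Conjugation changes the signs of
$\qi,\qj,\qk$ and satisfies $\qe{AB}=\qe{B}\,\qe{A}$. The \emph{norm}
\[
  \nu(A):=A\qe{A}=\qe{A}A\in\D[t]
\]
is central and hence multiplicative. For $0\ne x\in\HS[t]$, the norm is
the sum of the squares of the four components, so it is a non-zero real
polynomial of degree $2\deg x$. Multiplication by a monic polynomial
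preserves leading coefficients; in particular, monic factors can be
cancelled.

For monic $F\in\R[t]$ we write $A\equiv B\pmod F$ if $F$ divides all
eight real components of $A-B$. Such congruences can be added,
multiplied and conjugated. The residue classes form a real vector space
of dimension $8\deg F$.

A \emph{motion polynomial} is a monic $P\in\D\HS[t]$ with real norm. We
always write $p$ for its primal part, $n$ for its degree, and
$N:=\nu(P)=\nu(p)$. As in \cite{HSS}, $P$ is \emph{generic} if $N$ is a
product of $n$ distinct monic irreducible real quadratics. We call $P$
\emph{primitive} if the four components of $p$ have greatest common
divisor $1$. Generic motion polynomials are primitive, since the square
of a common divisor divides $N$. If $P$ is primitive, then $N$ has no
real zero, since this would be a zero of all four components. Thus $N$
is still a product of $n$ monic irreducible quadratics, possibly with
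repetitions.

Dual quaternions of non-zero real norm, taken up to real multiples,
represent Euclidean displacements. They are points of the Study quadric,
and a motion polynomial parametrizes a rational curve on this quadric
which passes through the identity at $t=\infty$. A \emph{rotation
quaternion} is an $h\in\D\HS$ with non-real primal part for which
$h+\qe{h}$ and $h\qe{h}$ are real. Equivalently,
\begin{equation}
  \label{eq:minpol}
  \nu(t-h)=t^2-(h+\qe{h})t+\qe{h}h
\end{equation}
is real and irreducible. In this case $t-h$ parametrizes the rotations
about a fixed line, the axis of $h$.

\section{Right factors and open linkages}
\label{sec:open}

In this section we prove the factorization theorem and then explain how
the factors are found in practice.

\subsection{Factorization by counting dimensions}

The following statement contains Theorems~3 and~8 of \cite{HSS}.

\begin{thm}
  \label{thm:main}
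  Let $P$ be a primitive motion polynomial of degree $n>0$.
  \begin{enumerate}
  \item[(a)] For every sequence $M_1,\dots,M_n$ of monic real quadratics
    with product $N$, there is exactly one factorization
    $P=(t-h_1)\cdots(t-h_n)$ with $\nu(t-h_i)=M_i$ for all $i$. Each
    $h_i$ is a rotation quaternion, and $M_i(h_i)=0$.
  \item[(b)] If $P$ is generic, every factorization of $P$ into monic
    linear polynomials over $\D\HS$ arises in this way. Hence there are
    exactly $n!$ of them.
  \end{enumerate}
\end{thm}

The proof rests on two lemmas. In both of them, $P$ is a primitive
motion polynomial, $F$ is a monic real divisor of $N$ of degree $2m$,
and congruences are modulo $F$. We denote by $L$ the real vector space
of all polynomials in $\D\HS[t]$ of degree less than $m$. Its dimension
is $8m$.

\begin{lem}
  \label{lem:small}
  If $X\in L$ satisfies $XP\equiv0$ or $X\qe{P}\equiv0$, then $X=0$.
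\end{lem}

\begin{proof}
  As $\qe{P}$ is also primitive, it suffices to treat $XP\equiv0$.
  Suppose $X\ne0$. Let $x$ be the primal part of $X$ if that is
  non-zero, and the dual part otherwise. Then $xp$ is the corresponding
  part of $XP$, so $F$ divides $xp$ and hence $\qe{x}xp=\nu(x)p$. The
  components of $p$ have greatest common divisor $1$, so $F$ divides
  $\nu(x)$. But $\nu(x)$ is non-zero of degree less than $2m$.
\end{proof}

\begin{lem}
  \label{lem:generator}
  There is a monic $V_F\in\D\HS[t]$ of degree $m$ and norm $F$ such that
  the solutions $Z\in\D\HS[t]$ of
  \begin{equation}
    \label{eq:congruence}
    Z\qe{P}\equiv0\pmod F
  \end{equation}
  are exactly the products $WV_F$ with $W\in\D\HS[t]$. In particular,
  $V_F$ is the only monic solution of degree $m$.
\end{lem}

\begin{proof}
  Consider the real linear map that sends $(X,Y)\in L\times L$ to the
  residue class of $X+YP$. It is injective: if $X+YP\equiv0$, right
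  multiplication by $\qe{P}$ gives $X\qe{P}\equiv0$, and
  Lemma~\ref{lem:small} yields first $X=0$ and then $Y=0$. Source and
  target both have dimension $16m$. Hence there are $X,Y\in L$ with
  \begin{equation}
    \label{eq:system}
    t^m\equiv X+YP.
  \end{equation}
  Put $V_F:=V:=t^m-X$. Then $V\equiv YP$, so $V$ and all products $WV$
  solve \eqref{eq:congruence}.

  Conversely, every solution $Z$ satisfies
  $Z\qe{V}\equiv Z\qe{P}\,\qe{Y}\equiv0$, that is, $Z\qe{V}=WF$ for some
  $W$. For $Z=V$ this says $\nu(V)=F$, because both are monic of degree
  $2m$. For general $Z$, right multiplication by $V$ now gives $ZF=WVF$,
  and so $Z=WV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (a) For $0\le i\le n$ put $F_i:=M_{i+1}\cdots M_n$ and $V_i:=V_{F_i}$.
  Then $V_n=1$, and $V_0=P$ because $P$ is a monic solution of degree
  $n$ modulo $F_0=N$. Since $V_{i-1}$ solves \eqref{eq:congruence}
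  modulo $F_{i-1}$, it does so modulo $F_i$. By
  Lemma~\ref{lem:generator} it is a left multiple of $V_i$, and a
  comparison of leading terms and of norms gives
  \begin{equation}
    \label{eq:step}
    V_{i-1}=(t-h_i)V_i,\qquad \nu(t-h_i)=M_i.
  \end{equation}
  Thus $P=(t-h_1)\cdots(t-h_n)$. As $M_i$ is real and irreducible, $h_i$
  is a rotation quaternion, and $M_i(h_i)=0$ is read off from
  \eqref{eq:minpol}.

  Given any factorization with these norms, write $P=UT$, where $T$ is
  the product of the last $n-i$ factors. Then $T\qe{P}=F_i\qe{U}$, so
  $T=V_i$ by Lemma~\ref{lem:generator}. Hence the factors are those in
  \eqref{eq:step}.

  (b) We must show that each linear factor has real norm. Write its norm
  as $a+\eps b$ and the product of the other norms as $c+\eps d$, with
  $a,b,c,d\in\R[t]$ and $\deg b<\deg a=2$. Then $ac=N$ and $ad+bc=0$.
  Since $N$ is square-free, $a$ and $c$ are coprime. So $a$ divides $b$,
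  and $b=0$.
\end{proof}

In kinematic terms, each factorization is an open chain of $n$ revolute
joints whose last link performs the motion $P$. As in \cite{HSS},
consecutive axes are allowed to coincide.

\subsection{Finding the factors}

The congruence \eqref{eq:system} is a square, non-singular system of
linear equations over $\R$. So the coefficients of $V_F$ are obtained
from those of $P$ and $F$ by rational operations, and without knowledge
of any other factor. For $m=1$ and $P\equiv r_1t+r_0$, the system reads
$Yr_1=1$, $X=-Yr_0$. We recover the formula $h_n=-r_1^{-1}r_0$ of
\cite{HSS}, with the invertibility of $r_1$ as a by-product.

\begin{example}
  The motion polynomial
  \[
    P=(t-\qi)(t-2\qj-\eps\qi)
     =t^2-\bigl((1+\eps)\qi+2\qj\bigr)t+2\qk-\eps
  \]
  has norm $(t^2+1)(t^2+4)$. For $F=t^2+1$, the solution of
  \eqref{eq:system} is
  \[
    Y=\frac{(1+\eps)\qi+2\qj}{5+2\eps},\qquad
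    X=\bigl(-\tfrac35+\tfrac{16}{25}\eps\bigr)\qi
      +\bigl(\tfrac45+\tfrac{12}{25}\eps\bigr)\qj.
  \]
  The second factorization is therefore $P=(t-h)(t-X)$, where
  $h=(\tfrac85+\tfrac{9}{25}\eps)\qi+(\tfrac65-\tfrac{12}{25}\eps)\qj$.
  The two open chains close up to a Bennett linkage.
\end{example}

\section{Divisors of the norm and closed linkages}
\label{sec:closed}

A single factorization uses one chain of divisors of $N$. Using all
divisors at once, we obtain \cite[Theorem~11]{HSS}. The \emph{link
graph} of a linkage has the links as vertices and the joints as edges. A
generic rational curve of degree $n$ on the Study quadric through the
identity is given by a generic motion polynomial of degree $n$, once the
identity is assigned the parameter value $\infty$.

\begin{thm}
  \label{thm:cube}
  For every generic motion polynomial $P$ of degree $n$ there is a
  linkage with $2^n$ links and $n2^{n-1}$ revolute joints in which one
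  link can perform the motion $P$ relative to another. Its link graph is
  the edge graph of the $n$-dimensional cube.
\end{thm}

\begin{proof}
  Let $M_1,\dots,M_n$ be the monic irreducible factors of $N$. For
  $I\subseteq\{1,\dots,n\}$ let $V_I:=V_F$ with
  $F=\prod_{i\notin I}M_i$. Since $P$ solves \eqref{eq:congruence}, we
  have $P=U_IV_I$, where $U_I$ is monic of norm $\prod_{i\in I}M_i$.
  This norm is real and has no real zeros. We introduce one link for
  each $I$ and give it the pose $U_I(t)$ at time $t$. The link
  $\emptyset$ is at rest, and the link $\{1,\dots,n\}$ performs the
  motion $P$.

  Let $J=I\cup\{j\}$ with $j\notin I$. By \eqref{eq:step}, applied to a
  suitable ordering, $V_I=(t-h)V_J$ with a rotation quaternion $h$.
  Cancelling $V_J$ in $U_IV_I=U_JV_J$ gives $U_J=U_I(t-h)$. Thus
  $U_I(t)$ and $U_J(t)$ agree on every point of the axis of $h$ at all
  times, and the two links can be joined by a revolute joint with this
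  axis. The pairs $(I,J)$ are the $n2^{n-1}$ edges of the cube.
\end{proof}

\begin{rem}
  The $n!$ open chains are the shortest paths from $\emptyset$ to
  $\{1,\dots,n\}$. As in \cite{HSS}, the theorem does not exclude that
  the linkage has further motions.
\end{rem}

\section{Coprime norms and prismatic joints}
\label{sec:prismatic}

A motion polynomial with a translational factor is not primitive. Our
proof still applies if the prescribed norms are coprime.

\begin{thm}
  \label{thm:coprime}
  Let $P$ be any motion polynomial, and let $N=M_1\cdots M_r$ with
  pairwise coprime monic real polynomials $M_i$ of arbitrary degrees.
  Then there is exactly one factorization $P=P_1\cdots P_r$ into motion
  polynomials with $\nu(P_i)=M_i$ for all $i$.
\end{thm}

\begin{proof}
  Let $N=FG$ with coprime monic $F,G\in\R[t]$. Since $N\ge0$ on $\R$,
  the real zeros of $F$ have even multiplicity, so $\deg F=2m$ is even.
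  Lemma~\ref{lem:small} holds for such $F$. Indeed, its proof gives
  $xp=Fw$ or $x\qe{p}=Fw$ with $w\in\HS[t]$. Taking norms, we find
  $\nu(x)G=F\nu(w)$, so again $F$ divides $\nu(x)$, which is impossible.

  The proof of Lemma~\ref{lem:generator} used primitivity only through
  Lemma~\ref{lem:small}, so it applies to $F_i:=M_{i+1}\cdots M_r$ for
  $0\le i\le r$. With $V_i:=V_{F_i}$ we obtain, as before, $V_0=P$,
  $V_r=1$ and $V_{i-1}=P_iV_i$, where $P_i$ is monic of norm $M_i$. In
  any factorization with these norms, the product of the last $r-i$
  factors is a monic solution of \eqref{eq:congruence} modulo $F_i$ of
  degree $\frac12\deg F_i$. It therefore equals $V_i$, and uniqueness
  follows.
\end{proof}

If $M_i=(t-\lambda)^2$ with $\lambda\in\R$, then $P_i$ is linear, its
primal part vanishes at $\lambda$, and its norm is real. Hence
$P_i=t-\lambda-\eps v$ with a vectorial quaternion $v$, and $P_i$
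parametrizes translations along $v$. This gives the factorizations with
prismatic joints of \cite[Section~5]{HSS}. If the $M_i$ are powers of
distinct irreducible quadratics, Theorem~\ref{thm:coprime} gives the
decomposition into factors of primary norm due to Li, Schröcker,
Skopenkov and Scharler \cite[Section~3.3]{LSSS}. Their proof first
factors the primal part and then treats an auxiliary translational
polynomial.

\section{Conclusion}

Under the hypotheses considered here, a right factor of prescribed norm
is the solution of a linear problem. A degree estimate shows that the
associated square system has trivial kernel, and this one fact accounts
for the existence of the factorizations, their number, and the way in
which they combine to a linkage. Some hypothesis is needed: for
$P=t^2+1+\eps\qi$ and $F=t^2+1$, the conclusion of Lemma~\ref{lem:small}
fails with $X=\eps$, and this $P$ is indeed not a product of linear
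motion polynomials \cite{HSS,LSSS}.

\end{document}
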